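# Equivariant holomorphic fillings in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Equivariant fillings

Asking that a large group of CR automorphisms extend to a filling is a severe constraint. Kloeckner [11] determined its effect in complex dimension 2. We treat every dimension $n\ge2$, and then boundaries that are not assumed strictly pseudoconvex.

**Definition 1.1.** Let $M$ be a compact real-analytic CR manifold of dimension $2n-1$, and $F$ a subgroup of $\operatorname{Aut}(M)$. A *filling* of $M$ is a compact connected complex $n$-manifold $R$ with real-analytic boundary, together with a real-analytic CR isomorphism $M\to\partial R$. It is *$F$-equivariant* if the action of $F$ extends to an action on $R$ by biholomorphisms.

We call a group of automorphisms *unbounded* if it is not relatively compact. By the Webster–Schoen theorem [17], a compact connected strictly pseudoconvex CR manifold with unbounded automorphism group is the standard sphere.

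Give $\mathbb C^{n+1}$ the Hermitian form $\langle v,v\rangle=-|v_0|^2+|v_1|^2+\dots+|v_n|^2$. The negative lines form the ball $B\subset\mathbb P^n$. Its boundary is the standard sphere $S$, and $\operatorname{Aut}(S)=\mathrm{PU}(1,n)$. A filling of $S$ is *convex* if it lies on the same side of $S$ as $B$, and *concave* otherwise. The convex case is known (see [11] and the introduction of [13]), and we will recover it on the way.

**Proposition 1.2.** *If $F$ is unbounded, $\overline B$ is the only $F$-equivariant convex filling of $S$.*

A *standard blow-up* is a filling obtained from $\mathbb P^n\setminus B$ by finitely many blow-ups along compact $F$-invariant submanifolds, possibly disconnected, that avoid the boundary.

**Theorem 1.3** (Kloeckner [11]). *If $n=2$ and $F$ is closed and noncompact, every $F$-equivariant concave filling of $S$ is a standard blow-up.*

In higher dimension one must also allow blowing down. We call $R$ a *standard modification* if there are a standard blow-up $\widehat R$ and an equivariant bimeromorphic holomorphic map $\widehat R\to R$ which is an isomorphism near the boundary and respects the identifications with $S$.

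Let $\widetilde F$ be the preimage of $F$ in $\mathrm U(1,n)$, and set
$$W_F=\{v\in\mathbb C^{n+1}:\widetilde Fv\text{ is bounded}\},\qquad L_F=\mathbb P(W_F).$$
Let $r(F)$ be the largest dimension of a positive definite $\widetilde F$-invariant subspace. For unbounded $F$, we will see that $L_F$ is a proper projective subspace and that $r(F)\le n-1$. Our main result is the following.

**Theorem 1.4.** *Let $n\ge2$ and let $F\subset\mathrm{PU}(1,n)$ be unbounded. Let $R$ be an $F$-equivariant concave filling of $S$, and $X=R\cup B$ the closed manifold obtained by gluing in the ball.*

1. *The inclusion of $B$ in $X$ extends to an equivariant holomorphic open embedding $j:U\to X$, where $U\subset\mathbb P^n$ is a connected invariant open set containing $\overline B$ and $\mathbb P^n\setminus L_F$.*
2. *$R$ is a standard modification if and only if $X$ is bimeromorphic to a compact Kähler manifold. The centres of the blow-ups can then be taken over $L_F$.*
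3. *If $r(F)\le1$, this is always the case. Moreover $j^{-1}$ extends to a holomorphic map $X\to\mathbb P^n$, which is an isomorphism over the complement of a finite subset of $L_F\setminus\overline B$. If $n=2$, then $R$ is a standard blow-up.*
4. *$\mathbb P^n\setminus B$ is the only $F$-equivariant concave filling if and only if $r(F)=0$.*

For $n=2$ one always has $r(F)\le1$, so this contains Theorem 1.3, without its closedness assumption. Item 4 gives uniqueness for every unbounded group that is irreducible on $\mathbb C^{n+1}$, whereas [11] obtains it for the full automorphism group of $S^3$.

### 1.2. Limits of the classification

One would like Theorem 1.3 to hold as stated in every dimension, or at least item 2 to hold with no Kähler condition. Both statements are false, and the bound in item 3 is optimal.

**Theorem 1.5.** *For every $n\ge3$, each of the following occurs for some closed noncompact $F$ with $r(F)=2$ and some $F$-equivariant concave filling $R$.*

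1. *$X$ is projective, but $R$ is not a standard blow-up.*
2. *$X$ is not bimeromorphic to a Kähler manifold, so $R$ is not a standard modification.*

### 1.3. Reformulation and other boundaries

Theorem 1.4 can be read as a statement about invariant hypersurfaces.

**Corollary 1.6.** *Let $X$ be a compact connected Kähler manifold of dimension $n\ge2$, separated by a compact connected real-analytic strictly pseudoconvex hypersurface $M$. If the stabilizer of $M$ in $\operatorname{Aut}(X)$ induces an unbounded subgroup of $\operatorname{Aut}(M)$, then $X$ is rational. One side of $M$ is the ball, and the other is a standard modification.*

Indeed $M$ is the sphere by [17], and the Levi form distinguishes its two sides. Proposition 1.2 and Theorem 1.4 apply to them.

Without strict pseudoconvexity the Webster–Schoen theorem fails. The domains $\mathcal E_m=\{|z_1|^2+|z_2|^{2m}<1\}$ have unbounded automorphism groups, and they fill their boundaries equivariantly. We show that rigidity returns on the other side.

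Let $D\subset\mathbb C^n$ be a bounded domain with real-analytic boundary. A filling of $\partial D$ is *outer* if it lies on the side opposite to $D$. The *limit set* $\Lambda\subset\partial D$ is the set of boundary accumulation points of orbits of $\operatorname{Aut}(D)$.

**Theorem 1.7.** *Assume one of the following:*

- *(a) $n=2$, with no condition on the Levi form;*
- *(b) $D$ is convex;*
- *(c) $D$ is pseudoconvex and $\Lambda$ has at least two points.*

*If $\partial D$ has an outer filling $R$ that is equivariant for an unbounded subgroup of $\operatorname{Aut}(D)$, then $D$ is biholomorphic to $B$, by a map that extends biholomorphically across the boundary. Hence Theorem 1.4 describes $R$.*

In all three cases automorphisms of $D$ extend across $\partial D$ (Section 4.1), so the hypothesis makes sense. The condition on $\Lambda$ in (c) is expected to hold whenever $\operatorname{Aut}(D)$ is noncompact (see [10]). We do not know how to remove it.

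### 1.4. Closing up a filling

A real-analytic CR isomorphism extends to a biholomorphism between neighbourhoods. An outer filling $R$ of $\partial D$ can therefore be glued to $\overline D$. The result is a compact connected complex manifold $X$, in which a neighbourhood $N$ of $\overline D$ in $\mathbb C^n$ embeds.

Automorphisms of $R$ and of $\overline D$ that agree on $\partial D$ glue to a homeomorphism of $X$, which is biholomorphic by Morera's theorem. Conversely, removing $D$ from such an $X$ gives a filling. We will always work with $X$.

## 2. Dynamics of $\mathrm U(1,n)$

In this section $F\subset\mathrm{PU}(1,n)$ is unbounded. Since $\mathrm{PU}(1,n)$ acts properly on $B$, no $F$-orbit is relatively compact in $B$.

### 2.1. Vectors with bounded orbit

**Lemma 2.1.** *The Hermitian form is positive semidefinite on $W_F$, of rank $r(F)\le n-1$. Either $\dim W_F=r(F)$ and $L_F$ avoids $\overline B$, or $\dim W_F=r(F)+1$ and $L_F$ meets $\overline B$ in a single point, which lies on $S$.*

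*Proof.* The set $W_F$ is an invariant linear subspace. If it contained a negative vector $v$, the closure of $\widetilde Fv$ would be a compact set of negative vectors, and $F[v]$ would be relatively compact in $B$. So the form is semidefinite on $W_F$. Its kernel there is totally isotropic, hence of dimension at most 1.

The group $\widetilde F$ acts on $W_F$ as a bounded group, so it preserves an inner product. The kernel thus has an invariant complement, which is positive definite. Conversely, every invariant positive definite subspace lies in $W_F$. The rank is therefore $r(F)$.

Finally, if $r(F)=n$, the orthogonal of an invariant positive hyperplane would be a fixed point in $B$. ∎

### 2.2. Attraction towards the sphere

The next lemma replaces the study of basins of individual elements in [11].

**Lemma 2.2.** *Let $N$ be a neighbourhood of $\overline B$ in $\mathbb P^n$.*

1. *Every point outside $L_F$ is sent into $N$ by some element of $F$.*
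2. *There is a proper projective subspace $P$ such that any two points outside $P$ are sent into $N$ by a common element of $F$.*

*Proof.* Suppose $g_k\in\widetilde F$ and $\|g_kv\|\to\infty$, where $\|\cdot\|$ is the Euclidean norm. Since $\langle g_kv,g_kv\rangle$ is constant, every accumulation point of $[g_kv]$ lies on $S$. So $[g_kv]\in N$ for large $k$, which proves the first item.

For the second, choose $g_k\in\widetilde F$ with $\|g_k\|\to\infty$ and $g_k/\|g_k\|\to A\ne0$. Then $\|g_kv\|\to\infty$ for every $v\notin\ker A$. Take $P=\mathbb P(\ker A)$. ∎

## 3. Fillings of the sphere

We now prove Theorem 1.4. The first step, whose idea comes from [11], is to use the group to spread the embedding of a neighbourhood of the ball. When $r(F)\le1$, the part of $\mathbb P^n$ that is not reached fits in an affine ball, and Hartogs' theorem finishes the proof. In the Kähler case we extend the embedding meromorphically and resolve it equivariantly.

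### 3.1. Spreading the embedding

Take for $N$ a ball concentric with $B$ and slightly larger, and let $j_0:N\to X$ be its embedding. Put $U=\bigcup_{g\in F}gN$. This set is open, connected and invariant. It contains $\overline B$, and by Lemma 2.2 it contains $\mathbb P^n\setminus L_F$.

**Lemma 3.1.** *The map $j_0$ extends to an equivariant open embedding $j:U\to X$.*

*Proof.* On $gN$, define $j_g=g\circ j_0\circ g^{-1}$. All these maps agree on $B$.

The intersection $gN\cap hN$ is connected. Indeed, the projective line through two of its points meets $gN$ and $hN$ in two round discs, and the intersection of two round discs of $\mathbb P^1$ is connected. Hence $j_g=j_h$ on $gN\cap hN$. The maps $j_g$ thus define an equivariant local biholomorphism $j:U\to X$.

Suppose $j(x)=j(y)$ with $x\ne y$. Then $x$ and $y$ have disjoint neighbourhoods that $j$ maps biholomorphically onto the same open set. After moving them slightly, we may assume that both lie outside the subspace $P$ of Lemma 2.2. Some $g\in F$ then sends both into $N$, and $j_0(gx)=j_0(gy)$. This contradicts the injectivity of $j_0$. ∎

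This proves item 1. If $r(F)=0$, Lemma 2.1 gives $L_F\subset S$, so $U=\mathbb P^n$. The image of $j$ is then open and closed, and $j$ is an isomorphism.

If $r(F)\ge1$, there is an invariant projective subspace of dimension $r(F)-1\le n-2$ that avoids $\overline B$. Blowing it up gives a second filling. This proves item 4.

### 3.2. Groups with $r(F)\le1$

The following lemma is classical.

**Lemma 3.2.** *Let $Y$ be a convex filling of $S$. The identification of the boundaries extends to a holomorphic map $\pi:Y\to\overline B$ with connected fibres, which is an isomorphism over the complement of a finite subset of $B$.*

*Proof.* The interior of $Y$ is strongly pseudoconvex. By Grauert [9], contracting a compact analytic subset to finitely many points turns it into a normal Stein space $Y'$.

The complement of a compact subset of $Y'$ is identified with a shell $\{1-\varepsilon<|z|<1\}$. Holomorphic functions on this shell extend to $B$, and also to $Y'$, by Hartogs' theorem for normal Stein spaces of dimension at least 2 [14]. Embed $Y'$ in an affine space. The identification and its inverse then extend to maps $Y'\to B$ and $B\to Y'$, which are mutually inverse by analytic continuation. ∎

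If $Y$ is $F$-equivariant, so is $\pi$. The set over which $\pi$ is not an isomorphism is then finite and invariant, hence empty when $F$ is unbounded. This proves Proposition 1.2.

Assume now that $r(F)\le1$. By Lemma 2.1, $L_F$ is empty, a point, or a line that touches $S$ at a point $p$. In each case some hyperplane avoids the compact set $\mathbb P^n\setminus U\subset L_F$. In the last case, take one that meets $L_F$ only at $p$.

In the complementary affine chart, $\mathbb P^n\setminus U$ lies in a large Euclidean ball $B'$. Then
$$Y=X\setminus j(\mathbb P^n\setminus\overline{B'})$$
is a convex filling of the sphere $\partial B'$. Lemma 3.2 gives a holomorphic map $\pi:X\to\mathbb P^n$ with connected fibres, which is an isomorphism over the complement of a finite set.

By analytic continuation, $\pi$ is equivariant and $\pi\circ j=\mathrm{id}$ on $U$. For $x\in U$, the point $j(x)$ is isolated in its fibre, so it is the whole fibre. The finite set can therefore be taken outside $U$.

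When $n=2$, a bimeromorphic morphism of smooth surfaces factors through the blow-up of the points over which it is not an isomorphism. These points form a finite invariant set. Repeating the operation finitely many times shows that $R$ is a standard blow-up.

In all dimensions $X$ is bimeromorphic to $\mathbb P^n$, so the remainder of item 3 follows from item 2.

### 3.3. The Kähler case

If $R$ is a standard modification, $X$ is bimeromorphic to $\mathbb P^n$. For the converse we use an extension theorem.

**Theorem 3.3** (Siu [18]). *Let $A$ be a proper analytic subset of a connected complex manifold $V$, and $G\subset V$ an open set that meets every component of $A$ of codimension 1. Every meromorphic map from $(V\setminus A)\cup G$ to a compact Kähler manifold extends meromorphically to $V$.*

**Lemma 3.4.** *If $X$ is bimeromorphic to a compact Kähler manifold, $j$ extends to a bimeromorphic map $\mathbb P^n\dashrightarrow X$.*

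*Proof.* If $L_F$ is a hyperplane, it meets $N$ by Lemma 2.1. So Theorem 3.3 applies, with $A=L_F$ and $G=N$, to the composite of $j$ with a bimeromorphic map from $X$ to a Kähler manifold. Composing back, we get a dominant meromorphic extension of $j$. It is injective on the Zariski open set $\mathbb P^n\setminus L_F$, so it has degree 1. ∎

Let $Z$ be the indeterminacy locus of this extension, which we still call $j$. It is algebraic, invariant, and contained in $\mathbb P^n\setminus U\subset L_F\setminus\overline B$. We need two further results.

- **Chow's lemma.** There is a coherent ideal $I$ on $\mathbb P^n$, with zero set in $Z$, such that $j$ becomes holomorphic on the blow-up of $I$. This is [15, Part I, §5.7] applied to the graph of $j$, which is Moishezon and hence an algebraic space [1].
- **Functorial principalization** [12, Theorem 3.35]. A nonzero coherent ideal $J$ on $\mathbb P^n$ becomes invertible after a sequence of blow-ups with smooth centres lying over its zero set. The sequence is preserved by every automorphism of $(\mathbb P^n,J)$.

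The ideal $I$ need not be invariant, so we set $J=\sum_{g\in F}g^*I$. By the Noetherian property this sum is finite. The ideal $J$ is invariant and its zero set lies in $Z$. Let $\sigma:\widehat X\to\mathbb P^n$ be its principalization. Then $\widehat X\setminus B$ is a standard blow-up with centres over $L_F$.

**Lemma 3.5.** *The map $\tau=j\circ\sigma$ is holomorphic.*

*Proof.* Let $y\in\widehat X$. The principal ideal $J\mathcal O_y$ is a finite sum of ideals $(g^*I)\mathcal O_y$. Since $\mathcal O_y$ is local, it equals one of them.

For that $g$, the map $g\circ\sigma$ pulls $I$ back to an invertible ideal near $y$, so it lifts there to the blow-up of $I$. Thus $j\circ g\circ\sigma$ is holomorphic near $y$. Since $g$ acts holomorphically on $X$, so is $\tau=g^{-1}\circ j\circ g\circ\sigma$. ∎

The map $\tau$ is equivariant and bimeromorphic, and it sends $\sigma^{-1}(U)$ isomorphically onto $j(U)$. Its fibres are connected, so $\tau^{-1}(j(U))=\sigma^{-1}(U)$. Removing $B$ from both sides shows that $R$ is a standard modification. Theorem 1.4 is proved.

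## 4. Fillings of other boundaries

We prove Theorem 1.7. As in the work of Bedford and Pinchuk [2, 3], the main tool is a parabolic flow on $D$. Its complex trajectories may have monodromy around infinite time, as they do for $\mathcal E_m$ with $m\ge2$. We show that an outer filling kills this monodromy, and that the Levi form is then definite at the limit point of the flow.

### 4.1. Automorphisms of the domain

A compact real-analytic hypersurface of $\mathbb C^n$ is of finite type [6]. Biholomorphisms between bounded domains with real-analytic boundary extend holomorphically to neighbourhoods of the closures, provided the domains are pseudoconvex [7] or $n=2$ [8].

A *model* is a domain
$$\mathcal P=\{(w,z)\in\mathbb C\times\mathbb C^{n-1}:\operatorname{Im}w>P(z)\},$$
where $P$ is a real polynomial, homogeneous of degree 1 for some positive weights $\delta_i$. It is preserved by real translations of $w$ and by the dilations $(w,z_i)\mapsto(e^{-\tau}w,e^{-\delta_i\tau}z_i)$.

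**Theorem 4.1** (Bedford–Pinchuk). *Let $D$ be a bounded domain with real-analytic boundary and noncompact automorphism group. If $n=2$, it is biholomorphic to some $\mathcal E_m$ [3]. If it is convex, it is biholomorphic to a model [2].*

Since $\mathcal E_m$ is convex, case (a) reduces to case (b).

In case (b), let $\Psi:\mathcal P\to D$ be a biholomorphism. The map $w\mapsto\Psi(w,0)$ is bounded, nonconstant and proper on the upper half-plane, and its image lies in one orbit of $\operatorname{Aut}(D)$. Its boundary values lie in $\Lambda$ and are not almost everywhere constant. So (b) reduces to (c), which we assume from now on.

**Theorem 4.2** (Zimmer [20, Theorem 1.2]). *Let $D$ be bounded, pseudoconvex and of finite type, with at least two limit points. Then $D$ is biholomorphic to a model. The group $\operatorname{Aut}(D)$ is the almost direct product of a compact group and a closed connected group $G$ with finite centre $Z(G)$, where $G/Z(G)\simeq\mathrm{PU}(1,k)$ for some $k\ge1$. The set $\Lambda$ is equivariantly diffeomorphic to $S^{2k-1}$.*

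**Theorem 4.3** (Bell [4]). *Let $D$ be bounded, pseudoconvex and of finite type. Let $g_i\in\operatorname{Aut}(D)$ satisfy $g_i(x_0)\to p\in\partial D$ and $g_i^{-1}(x_0)\to q\in\partial D$ for some $x_0\in D$. Then $g_i\to p$, with all derivatives, locally uniformly on $\overline D\setminus\{q\}$.*

Fix a biholomorphism $\Psi:\mathcal P\to D$. Let $e^{tE}$ and $a_\tau$ be the one-parameter groups of $D$ given by the translations and the dilations. They satisfy
$$a_\tau\,e^{tE}a_{-\tau}=e^{e^{-\tau}tE}.\tag{1}$$
By Lemma A of the appendix, their generators are holomorphic near $\overline D$. We keep the same notation for the local flows.

By (1), the conjugates of $E$ accumulate at $0$. So $E$ has no component in the compact factor, and it is a nonzero nilpotent element of $\mathfrak{su}(1,k)$.

In complex hyperbolic space, the distance from a point $o$ to $e^{tE}o$ takes every value in $[0,\infty)$ for $t\ge0$. The stabilizer of $o$ is transitive on each sphere centred at $o$. Hence there is a compact subgroup $K$ with
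$$\operatorname{Aut}(D)=K\,\{e^{tE}:t\ge0\}\,K.\tag{2}$$

**Lemma 4.4.** *The map $c(w)=\Psi(w,0)$ extends holomorphically to a neighbourhood of the closed upper half-plane in $\mathbb P^1$. The point $p=c(0)$ is a sink of the flow $a_\tau$, and $q=c(\infty)$ is a source. The curve $s\mapsto c(1/s)$ is transverse at $s=0$ to the complex tangent hyperplane of $\partial D$.*

*Proof.* Choose $y_i\to0^+$ such that $c(iy_i)$ converges to a point $p\in\Lambda$. For real $t$, we get $c(t+iy_i)\to e^{tE}p$. So $\gamma(t)=e^{tE}p$ is the boundary value of the bounded holomorphic map $c$.

Since $E$ is nilpotent, its orbits in $S^{2k-1}$ are rational curves in $t$. The map $S^{2k-1}\to\Lambda$ is real-analytic, because it is an orbit map for an action generated by holomorphic vector fields. Thus $\gamma$ is real-analytic on $\mathbb R\cup\{\infty\}$, and $c$ extends by Schwarz reflection.

The point $q$ is fixed by $e^{tE}$ and $\gamma$ is nonconstant, so $p\ne q$. Since $a_\tau c(w)=c(e^{-\tau}w)$, both points are fixed by $a_\tau$. Theorem 4.3 gives $da_\tau(p)\to0$ and $da_{-\tau}(q)\to0$ as $\tau\to+\infty$. They are therefore a sink and a source in full neighbourhoods in $\mathbb C^n$.

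Finally, let $\rho$ be a defining function, negative on $D$, and put $v(s)=\rho(c(1/s))$. This function is negative on a half-disc and vanishes at $0$. Pseudoconvexity gives $\Delta v\ge-C(|v|+|\nabla v|)$ there. By Hopf's lemma, $\nabla v(0)\ne0$, which is the transversality. ∎

### 4.2. Vanishing of the monodromy

Let $F\subset\operatorname{Aut}(D)$ be the unbounded group, and let $X\supset N\supset\overline D$ be as in Section 1.4. The filling is used only in the next lemma.

**Lemma 4.5.** *There are a neighbourhood $O_p$ of $p$ and a holomorphic map $\phi:O_p\times\{|s|<\varepsilon\}\to\mathbb C^n$ such that $\phi(x,0)=q$ for all $x$, and*
$$\phi(x,1/t)=e^{tE}x\qquad\text{for }x\in O_p\cap\overline D,\ t>1/\varepsilon.$$

*Proof.* By Lemma A, there is a neighbourhood $N'$ of $\overline D$ on which the generators of both flows are holomorphic, and which every element of $K$ embeds into $N$. Choose a neighbourhood $O_q\subset N'$ of $q$ that is mapped into itself by $a_{-\tau}$ for $\tau\ge0$, and that shrinks to $q$ as $\tau\to+\infty$.

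Choose $b>0$ so that $c$ is holomorphic on $\{|w|\ge b\}$ with values in $O_q$. By analytic continuation, $c$ is a complex trajectory of $E$ there. By (2), $F$ contains an element
$$g=k_1e^{TE}k_2\qquad\text{with }k_1,k_2\in K,\ T>3b.$$

The complex trajectory of $E$ through $e^{-TE}p=c(-T)$ is $w\mapsto c(w-T)$. It is defined and stays in $O_q$ for $|w|\le2b$. The same holds for nearby initial points. Since $g$ acts on all of $X$, the formula
$$u(x,w)=g\circ k_2^{-1}\circ e^{wE}\circ e^{-TE}(x)$$
defines a holomorphic map to $X$, for $x$ near $p$ and $|w|\le2b$.

When $x\in\overline D$ and $w$ is real, $u(x,w)=k_1(e^{wE}x)$. In particular, the identity theorem gives $u(p,w)=k_1(c(w))$ on the whole annulus $b\le|w|\le2b$. So for $x$ close to $p$, the map $u(x,\cdot)$ sends this annulus into the open set $k_1(O_q)$.

Take for $O_p$ a small connected neighbourhood of $p$ that is mapped into itself by $a_\tau$ for $\tau\ge0$. We obtain a holomorphic map
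$$\Phi_0=k_1^{-1}\circ u:\ O_p\times\{b<|w|<2b\}\longrightarrow O_q .$$
For $\tau\ge0$, define
$$\Phi_\tau(x,w)=a_{-\tau}\,\Phi_0(a_\tau x,e^{-\tau}w),\qquad x\in O_p,\quad e^\tau b<|w|<2e^\tau b.$$

By (1), $\Phi_\tau(x,w)=e^{wE}x$ when $x\in\overline D$ and $w$ is real and positive. These maps therefore agree on overlaps, and they define a holomorphic map $\Phi$ on $O_p\times\{|w|>b\}$.

Since $\Phi_\tau$ takes values in $a_{-\tau}(O_q)$, we have $\Phi(x,w)\to q$ uniformly as $w\to\infty$. By Riemann's theorem, $\phi(x,s)=\Phi(x,1/s)$ extends across $s=0$ with value $q$. ∎

### 4.3. The Levi form at the limit point

Let $\theta$ be a nowhere vanishing real 1-form on $\partial D$ that annihilates the complex tangent spaces. Choose its sign so that the Levi form $\mathcal L$ is nonnegative.

We have $\phi(p,s)=c(1/s)$. By Lemma 4.4 and continuity, $\theta(\partial_s\phi(x,0))\ne0$ for $x\in\partial D$ near $p$.

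The boundary is connected and real-analytic, and it has a strictly pseudoconvex point, so such points are dense. Fix one, $x$, close to $p$, and put $x_t=e^{tE}x=\phi(x,1/t)$. Below, the $C_i$ are positive constants and $t$ is large.

Since $\phi(\cdot,0)$ is constant, the differential $A_t$ of $e^{tE}$ at $x$ satisfies
$$\|A_t\|\le C_1/t.$$

Write $(e^{tE})^*\theta=\lambda_t\theta$ at $x$, with $\lambda_t>0$. Evaluating on $E$ gives
$$\lambda_t\,\theta(E(x))=\theta(E(x_t))=-t^{-2}\,\theta\big(\partial_s\phi(x,1/t)\big).$$
Hence $\lambda_t\ge C_2/t^2$. For every complex tangent vector $\xi$ at $x$, it follows that
$$\mathcal L_{x_t}(A_t\xi)=\lambda_t\,\mathcal L_x(\xi)\ge C_3\,t^{-2}|\xi|^2\ge C_4\,|A_t\xi|^2 .$$

The map $A_t$ is onto the complex tangent space at $x_t$, and $x_t\to q$. So $\partial D$ is strictly pseudoconvex at $q$.

By the Wong–Rosay theorem [16], a bounded domain with an orbit accumulating at a strictly pseudoconvex point is biholomorphic to the ball. The biholomorphism and its inverse extend across the boundary by [7]. Theorem 1.7 is proved.

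## 5. Exotic examples

We prove Theorem 1.5. Let $n\ge3$ and $m=n-1$. Split $\mathbb C^{n+1}$ orthogonally as $\mathbb C^2\oplus\mathbb C^m$, with coordinates $(x,u)$. The first factor is positive definite and the second has signature $(1,n-2)$. The group $\mathrm U(1,n-2)$ acts on $u$ and fixes $x$.

### 5.1. A projective filling that is not a blow-up

Take $F=\mathrm U(1,n-2)$. Then $L_F$ is the line $\{u=0\}$ and $r(F)=2$.

The projection $[x:u]\mapsto[u]$ identifies $\mathbb P^n\setminus L_F$ with the total space of $\mathcal O(1)\oplus\mathcal O(1)$ over $\mathbb P^{n-2}$. Compactify each summand separately:
$$X=\mathbb P(\mathcal O(1)\oplus\mathcal O)\times_{\mathbb P^{n-2}}\mathbb P(\mathcal O(1)\oplus\mathcal O).$$
This is a projective manifold on which $F$ acts, and it contains a neighbourhood of $\overline B$. (It is obtained by a standard flip, after blowing up two points of $L_F$.)

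On the fibre $\mathbb P^1\times\mathbb P^1$ over $[u]$, the map $j^{-1}$ is $(x_1,x_2)\mapsto[x_1:x_2:u]$. It has no limit at $(\infty,\infty)$, so it does not extend holomorphically to $X$.

For a standard blow-up, $j^{-1}$ does extend. This property does not depend on the identification of the boundary, since CR automorphisms of $S$ are projective. So $X\setminus B$ is not a standard blow-up.

### 5.2. A filling that is not bimeromorphically Kähler

Choose a nonzero isotropic vector $u_0\in\mathbb C^m$, and let $F$ be its stabilizer in $\mathrm U(1,n-2)$. This closed group contains the Heisenberg translations fixing $u_0$. Thus $W_F=\mathbb C^2\oplus\mathbb Cu_0$ and $r(F)=2$.

We first make the neighbourhood of an invariant elliptic curve into a product. We then replace the curve by a Hopf manifold. Surgeries of this kind are known in non-Kähler geometry; see Tsuji [19].

**A product neighbourhood.** Let $f(x)=x_1^3+x_2^3$, and let $C=\{f(x)=t^3\}\subset\mathbb P^2$ be the Fermat cubic. Choose linear coordinates on $\mathbb C^m$ with $u_0=(1,0,\dots,0)$. For a small ball $V$ around $u_0$, consider
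$$\psi:C\times V\to\mathbb P^n,\qquad([x:t],u)\mapsto[x:tu].$$

This map is injective where $t\ne0$. Indeed, after normalizing $t=1$, two points with the same image differ by a cube root of unity, which must be 1 because $V$ is small. The map contracts $\{t=0\}$ to the three points $\{f=0,\ u=0\}$. These are fixed by $F$ and lie outside $\overline B$.

Near each of them, put $x_1=1$ and use $(f,u)$ as coordinates. Blow up the point. Then, twice in succession, blow up the intersection of the newest exceptional divisor with the strict transform of $\{f=0\}$. All these centres are smooth and $F$-invariant. Call the resulting manifold $X_1$.

Over each of the three points, $X_1$ has a chart with coordinates
$$(u_1,\ u_2/u_1,\ \dots,\ u_m/u_1,\ f/u_1^3).$$
In this chart $\psi$ reads
$$(t,u)\mapsto(tu_1,\ u_2/u_1,\ \dots,\ u_m/u_1,\ u_1^{-3}),$$
and $t$ is a local coordinate on $C$. Hence $\psi$ lifts to an open embedding $C\times V\hookrightarrow X_1$.

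Each $g\in F$ acts near $C_0=C\times\{u_0\}$ by $(\zeta,u)\mapsto(\zeta,gu)$. The curve $C_0$ avoids $\overline B$, since $(x,tu_0)$ has Hermitian square $|x|^2>0$.

**The surgery.** Write $C=\mathbb C^*/\alpha^{\mathbb Z}$ with $0<|\alpha|<1$, and let
$$Y=\big\{(v,z)\in(\mathbb C^m\setminus\{0\})\times\mathbb C:\ u_0+zv\in V\big\}\Big/\,(v,z)\sim(\alpha v,\alpha^{-1}z).$$
This is a complex manifold, and the map $(v,z)\mapsto u_0+zv$ is proper from $Y$ to $V$. Its fibre over $u_0$ is the Hopf manifold $\Sigma=\{z=0\}$. The formula
$$\beta(v,z)=([z],\,u_0+zv)$$
defines an isomorphism from $Y\setminus\Sigma$ onto $C\times(V\setminus\{u_0\})$.

Glue $Y$ to $X_1\setminus C_0$ by $\beta$. By properness, the result is a compact complex manifold $X$. Each $g\in F$ acts near $\Sigma$ by $(v,z)\mapsto(gv,z)$, so $F$ acts on $X$ by automorphisms. Thus $X\setminus B$ is an $F$-equivariant concave filling.

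Suppose $X$ were bimeromorphic to a Kähler manifold. By Lemma 3.4, $\beta$ would extend to a meromorphic map $Y\dashrightarrow X_1$, which would be holomorphic at a general point of the divisor $\Sigma$. But $[z]\in C$ has no limit as $z\to0$. This contradiction proves Theorem 1.5.

For $n\ge4$ the construction also works with $u_0$ positive. It then gives a filling that is not bimeromorphically Kähler and is equivariant for $\mathrm U(1,n-3)$, a group with hyperbolic elements.

We leave two questions open.

1. If $L_F$ is a line that avoids $\overline B$, must $X$ be bimeromorphic to $\mathbb P^n$?
2. Does Theorem 1.7 hold for every pseudoconvex domain with real-analytic boundary, with no assumption on $\Lambda$?

## Appendix: uniform extension of automorphisms

The following fact was used in Section 4. For compact subgroups it is due to Coupet and Sukhov [5].

**Lemma A.** *Let $D$ be a bounded pseudoconvex domain with real-analytic boundary, and $N$ a neighbourhood of $\overline D$. The elements of a compact set $K\subset\operatorname{Aut}(D)$ extend to holomorphic embeddings into $N$ of one common neighbourhood of $\overline D$. The generator of any one-parameter subgroup is holomorphic near $\overline D$.*

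*Proof.* Let $\mathcal A_l$ be the set of automorphisms that extend to the $1/l$-neighbourhood of $\overline D$ with norm at most $l$. These sets are closed by Montel's theorem, and they cover $\operatorname{Aut}(D)$ by [7]. By Baire's theorem one of them has interior points. Finitely many of its left translates cover $K\cup K^{-1}$.

Cauchy's estimates then show that the elements of $K\cup K^{-1}$ extend, with a uniform Lipschitz bound, to a common neighbourhood of $\overline D$. They preserve $\overline D$, so they send a small enough neighbourhood into $N$. The identity $k^{-1}\circ k=\mathrm{id}$ persists on a small enough neighbourhood, which gives injectivity. By Vitali's theorem, the extensions depend continuously on $k$.

Let $(h_t)$ be a one-parameter subgroup with generator $E$, and put $\Theta=\int_0^\varepsilon h_t\,dt$. Differentiating $\Theta\circ h_s$ at $s=0$ gives $d\Theta\cdot E=h_\varepsilon-\mathrm{id}$ on $D$. For small $\varepsilon$, the matrix $d\Theta/\varepsilon$ is close to the identity near $\overline D$. This formula therefore extends $E$. ∎
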